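\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\renewcommand{\epsilon}{\varepsilon}

\title{Cw-expansivity and Local Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a continuum-wise expansive homeomorphism of a one-dimensional Peano continuum that is locally planar on an open and dense set. This gives a negative answer to a question of Rodriguez Hertz. We also prove that a Peano continuum with such a homeomorphism is a closed surface if it is locally planar at every point. As an application, every non-trivial plane continuum with a continuum-wise expansive homeomorphism contains a non-trivial indecomposable continuum.
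\end{abstract}

\section{Introduction}

In this paper we study to what extent the phase space of a cw-expansive homeomorphism can be planar. A \emph{continuum} is a compact connected metric space, and it is \emph{non-trivial} if it is not a point. A homeomorphism of a compact metric space is \emph{cw-expansive} \cite{Ka93} if, for some $c>0$, every non-trivial continuum has an iterate of diameter greater than $c$. It is \emph{expansive} if the same holds for sets with two points. By a \emph{Peano continuum} we mean a non-trivial locally connected continuum, and by a \emph{Peano curve} a one-dimensional one. A space is \emph{locally planar at} $x$ if some neighborhood of $x$ embeds in the plane, and it is \emph{locally planar} if this happens at every point.

Kato \cite{Ka90} proved that the Peano continua of the plane have no expansive homeomorphisms. Kawamura, Tuncali and Tymchatyn \cite{KTT} obtained a local statement: a Peano curve with an expansive homeomorphism is not locally planar at any point. In 2004 Rodriguez Hertz \cite{RH} proved a partial version of this result for cw-expansivity and raised the following question.
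\begin{quote}
\emph{Is a Peano curve admitting a cw-expansive homeomorphism nowhere locally planar?}
\end{quote}

The answer is negative. In Theorem \ref{thmExample} we construct a Peano curve, with a cw-expansive homeomorphism, that has an open and dense subset modeled on the Sierpi\'nski carpet. This dense set cannot be the whole curve. Indeed, in Theorem \ref{thmSurface} we show that a locally planar Peano continuum with a cw-expansive homeomorphism is a closed surface.

The second result has an application to another problem. A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. Kato asked whether a non-trivial continuum with an expansive, or cw-expansive, homeomorphism must contain a non-trivial indecomposable continuum. This is known for continua that are inverse limits of copies of a fixed graph \cite{Ka96,DK} and, for expansive homeomorphisms, for finitely cyclic continua \cite{Mou}. In Theorem \ref{thmIndec} we prove it for all locally planar compact spaces of positive dimension. This includes the continua of the plane, for which the problem was open as far as we know. The homeomorphism is not assumed to extend to the plane. We do not solve Kato's problem for arbitrary continua.

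Our method comes from Artigue's theory of cw-foliations \cite{Ar}. There, local stable and unstable continua are treated as the plaques of two decompositions that need not form a product, and on surfaces their branching is limited by Moore's theorem on triods \cite{Mo}. We use both sides of this idea on spaces with holes. The lack of product structure allows us to fold plaques, and folded plaques can be cut by a dense set of holes without becoming short. This gives the example. The bound on triods, on the other hand, forces uncountably many stable plaques to cross a bundle of almost unstable arcs, and the boundary of a hole cannot be crossed so often. This last argument is related to the capacitors of \cite[\S2.4]{Ar}, which go back to Lewowicz \cite{Le}.

The paper is arranged as follows. In \S\ref{secPrelim} we collect facts about stable and unstable continua. In \S\ref{secCarpet} we construct a pair of decompositions of the carpet, and in \S\ref{secExample} we turn them into the stable and unstable plaques of a homeomorphism. In \S\ref{secPlanar} we study locally planar spaces, and in \S\ref{secIndec} we find indecomposable continua. The last two sections do not depend on \S\ref{secCarpet} and \S\ref{secExample}.

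\section{Stable and unstable continua}
\label{secPrelim}

The material of this section is known. Short proofs are given in order to fix the constants.

\subsection{Facts from continuum theory}
\label{secFacts}

Limits of compact sets are taken in the Hausdorff metric. The subcontinua of a compact metric space form a compact space. We will use the following results, see \cite{Na}.
\begin{enumerate}
\item \emph{Order arcs}. If $x$ belongs to a continuum $C$ then there is a continuous increasing family of continua from $\{x\}$ to $C$.
\item \emph{Boundary bumping}. If $Z$ is a proper closed subset of a continuum then every component of $Z$ meets the frontier of $Z$.
\item \emph{Cut wire theorem}. If no component of a compact space meets both of the closed sets $Z_1,Z_2$, then the space is the disjoint union of two closed sets containing $Z_1$ and $Z_2$ respectively.
\item \emph{Sierpi\'nski's theorem}. A continuum has no countable partition into two or more closed sets.
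\end{enumerate}
By the third item, if $G_1,G_2$ are open sets with disjoint closures, a continuum that meets both closures contains a continuum that meets both closures and avoids $G_1\cup G_2$. We also need the \emph{sum theorem} \cite{HW}: a separable metric space that is a countable union of closed sets of dimension at most $d$ has dimension at most $d$.

A continuous map is \emph{light} if its fibers are totally disconnected.

\begin{rmk}
\label{rmkLight}
Let $\Pi$ be a light map defined on a compact metric space. For all $\epsilon>0$ there is $\epsilon'>0$ such that every continuum $C$ with $\diam\Pi(C)<\epsilon'$ has $\diam C<\epsilon$. Otherwise, a limit of counterexamples would be a non-trivial continuum in a fiber. Also, if $f$ is a homeomorphism and $\Pi f=g\Pi$ with $g$ expansive, then $f$ is cw-expansive. Indeed, a continuum whose iterates are all small is mapped by $\Pi$ to a point.
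\end{rmk}

\subsection{Plaques}
\label{secPlaques}

Let $f\colon X\to X$ be cw-expansive. Fix $c>0$ such that every non-trivial continuum has an iterate of diameter greater than $2c$. A continuum $C$ is \emph{stable} if $\diam f^n(C)\to0$ as $n\to+\infty$, and it is $c$-\emph{stable} if $\diam f^n(C)\leq c$ for all $n\geq0$. \emph{Unstable} and $c$-\emph{unstable} continua are defined with $f^{-1}$. The next lemma is from \cite[\S2]{Ka93}.

\begin{lem}
\label{lemBasic}
There is $\delta\in(0,c)$ such that, for every continuum $C$:
\begin{enumerate}
\item if $\diam f^n(C)\leq 2c$ for all $n\geq 0$ then $C$ is stable,
\item if $f^a(C)$ and $f^b(C)$ have diameter at most $\delta$ then $\diam f^n(C)<c$ for $a\leq n\leq b$,
\item if $C$ is stable and $\diam C\leq\delta$ then $C$ is $c$-stable,
\item if $C$ is non-trivial then $\diam f^n(C)>\delta$ for all large $n$, or $\diam f^{-n}(C)>\delta$ for all large $n$.
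\end{enumerate}
The same holds for $f^{-1}$.
\end{lem}

\begin{proof}
In the first item, all the iterates of a limit of $f^{n_k}(C)$, $n_k\to+\infty$, have diameter at most $2c$. Then every such limit is a point.

Suppose that the second item fails for $\delta=1/k$, with $C_k$, $a_k$ and $b_k$. Shrinking $C_k$ along an order arc, we can assume that the maximum of $\diam f^n(C_k)$ on $[a_k,b_k]$ is $c$. Let it be attained at $n_k$. By uniform continuity $n_k-a_k$ and $b_k-n_k$ diverge. A limit of $f^{n_k}(C_k)$ is then non-trivial and all its iterates have diameter at most $c$, a contradiction. The last two items follow from the second.
\end{proof}

Let $Y\subset X$ be compact with $\diam Y\leq\delta$. The \emph{stable plaque} of $x\in Y$ is the union of the stable continua of $Y$ that contain $x$. These continua are $c$-stable, so the closure of their union is stable by the first item of the lemma. Therefore, the plaques are stable continua and they form a partition of $Y$. This is the stable decomposition of \cite[\S5.1]{Ar}.

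\begin{df}
We say that $f$ has \emph{long plaques} if there is $\eta>0$ such that every point of $X$ lies in a stable continuum and in an unstable continuum, both of diameter at least $\eta$.
\end{df}

\begin{thm}[{\cite[Theorem 1.6]{Ka93b}}, see also {\cite[\S2.3]{Ar}}]
\label{thmLong}
Every cw-expansive homeomorphism of a Peano continuum has long plaques.
\end{thm}

\section{Decompositions of the carpet}
\label{secCarpet}

By Theorem \ref{thmLong}, a planar piece of our example needs two transverse families of long plaques. The horizontal and vertical lines of a square do not serve, because dense holes cut them into short pieces. In this section we fold the plaques before making each hole.

\subsection{Folding plaques}

Let $B_1=[0,1]\times\{0\}$, $B_2=\{0\}\times[0,1]$ and $B=B_1\cup B_2$.

\begin{df}
Let $Y$ be compact with $B\subset Y\subset[0,1]^2$. A \emph{web} on $Y$ is a light map $\Phi=(\varphi,\psi)\colon Y\to[0,+\infty)^2$ such that $\psi=0$ on $B_1$, $\varphi=0$ on $B_2$, and every component of a level set of $\varphi$ or $\psi$ meets $B$.

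The web is \emph{polygonal} if $Y$ is the square minus finitely many open convex polygons, with disjoint closures contained in $(0,1)^2$, and $\Phi$ is affine and injective on each triangle of a triangulation of $Y$.
\end{df}

The identity of the square is a polygonal web.

\begin{lem}
\label{lemFold}
Let $(\varphi,\psi)$ be a polygonal web on $Y$, $U\subset Y$ a non-empty open set and $\epsilon>0$. There are a polygonal web $(\varphi',\psi)$ on $Y$, with $|\varphi'-\varphi|\leq\epsilon$, and a non-empty open set $U'\subset U$ such that the level component of $\varphi'$ through each point of $U'$ is an arc with both ends in $B$. The same is true with the roles of $\varphi$ and $\psi$ exchanged.
\end{lem}

\begin{proof}
Take $p\in U$ in the interior of a triangle such that $\varphi(p)$ is not the value of $\varphi$ at a vertex. In particular $\varphi(p)>0$. The level component of $p$ is a one-manifold that meets $B$ and not $B_2$. Hence it is an arc with an end in $B_1$, and the nearby levels are parallel to it.

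Put $t=\varphi-\varphi(p)$. Near $p$ put $x=\pm(\psi-\psi(p))$, with the sign chosen so that $x$ increases as we go from $p$ towards that end. For a small $r\leq\epsilon$, the level arcs that go from the segment $\{x=0,|t|\leq r\}$ to $B_1$ fill a polygonal strip $\Sigma$ disjoint from $B_2$. We can take $b\in(0,1)$ and $r$ so small that the initial box $\{0\leq x\leq b,|t|\leq r\}$ is contained in $U$ and in the triangle of $p$. Extend $x$ from this box so that $(t,x)$ identifies $\Sigma$ with $[-r,r]\times[0,1]$, the side $x=1$ being in $B_1$. Define
\[
\tau(t,x)=r\min\{x/b,1\}-2|t|,\qquad \varphi'=\varphi(p)+\max\{t,\tau\}\quad\text{on }\Sigma,
\]
and $\varphi'=\varphi$ outside $\Sigma$.

We have $\tau\leq t$ on the sides $x=0$ and $|t|=r$. Then $\varphi'$ is continuous, and $0\leq\varphi'-\varphi\leq r$. For $x\leq b$ the function $\varphi'$ is piecewise affine in $(\varphi,\psi)$, and for $x\geq b$ it is piecewise affine in $\varphi$ alone. In both cases its slopes with respect to $\varphi$ are $1$ or $\pm2$. Consequently, $(\varphi',\psi)$ is affine and injective on the triangles of a finer triangulation.

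Let us join each point to $B$ within its level of $\varphi'$. Consider a point of $\Sigma$ with $\max\{t,\tau\}=\ell$. If $\tau<\ell$, increase $x$ with $t$ fixed until $x=1$ or $\tau=\ell$. If $\tau=\ell$, move along the level $\{\tau=\ell\}$ without ever increasing $t$, until $t=-(r-\ell)/2$, and then increase $x$ up to $1$. This is possible because $-r\leq\ell\leq r$, and the inequality $t\leq\ell$ is preserved. A point outside $\Sigma$ follows its old level until it reaches $B$ or $\Sigma$. In the second case it arrives at a point where $\varphi'=\varphi$ and continues as before. Thus $(\varphi',\psi)$ is a web.

Finally, if $r/3<\ell<r$ then $\{\tau=\ell\}$ is an arc with both ends in $B_1$, and on it $|t|\leq(r-\ell)/2<\ell$. So this arc is a level component of $\varphi'$. These arcs fill a set that contains an open subset $U'$ of the initial box.
\end{proof}

\subsection{Making holes}

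\begin{prop}
\label{propCarpet}
There is a web on a Sierpi\'nski carpet $Y$ in which $B$ is nowhere dense.
\end{prop}

\begin{proof}
Let $U_1,U_2,\dots$ be a basis of the square. We define polygonal webs $\Phi_k=(\varphi_k,\psi_k)$ on a decreasing sequence of sets $Y_k$, starting with the identity. If $U_k\cap Y_k=\emptyset$ nothing is changed. Otherwise, apply Lemma \ref{lemFold} first to $\varphi_k$ and then to $\psi_k$. We get a non-empty open subset of $U_k\cap Y_k$ through whose points the level components of both functions are arcs with two ends in $B$. Delete an open convex polygon of diameter less than $1/k$, whose closure lies in this set and in the interior of one triangle. A level arc meets the polygon in at most one segment, and the two pieces that remain still reach $B$. This gives $Y_{k+1}$ and $\Phi_{k+1}$.

By Remark \ref{rmkLight} there is $\epsilon_k\in(0,1/k)$ such that the continua of $Y_k$ whose images under $\Phi_k$ have diameter at most $2\epsilon_k$ have diameter less than $1/k$. We make the later changes so small that $|\Phi_j-\Phi_k|\leq\epsilon_k$ on $Y_j$ for all $j\geq k$.

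The set $Y=\bigcap Y_k$ is nowhere dense, and the holes have disjoint closures and diameters tending to zero. By Whyburn's characterization \cite{Wh}, $Y$ is a Sierpi\'nski carpet. The set $B$ lies in a peripheral circle, so it is nowhere dense in $Y$. The maps $\Phi_k$ converge uniformly on $Y$ to a map $\Phi=(\varphi,\psi)$, which is light by the choice of $\epsilon_k$.

Given $y\in Y$, take continua $C_j\subset Y_j$ from $y$ to $B$ with $\varphi_j$ constant on $C_j$. Let $C\subset Y$ be a limit of them. For each $k$ the oscillation of $\varphi_k$ on $C$ is at most $2\epsilon_k$. Hence $\varphi$ is constant on $C$. The same argument applies to $\psi$.
\end{proof}

\section{A Peano curve with planar pieces}
\label{secExample}

We first construct a Peano curve that is a light extension of an Anosov automorphism. Then we attach wandering carpets to it. The device of joining sheets at all scales in order to get local connection is familiar from Laakso's spaces \cite{La}.

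Let $g$ be the automorphism $(x_1,x_2)\mapsto(2x_1+x_2,x_1+x_2)$ of $\T^2$. On $\R^2$ we use linear coordinates $(u,s)$ in which $g(u,s)=(\lambda u,s/\lambda)$, with $\lambda>1$, and the maximum norm. A segment is \emph{increasing} if both coordinates are non-decreasing along it.

\subsection{An overpass}

Take $a>0$ such that the box $P=[0,2a]^2$ projects injectively to $\T^2$, and let $H=(0,a)^2$. Let $K_1$ be the union of the left and bottom sides of $H$, and $K_2$ the union of the right and top sides of $P$. Choose a continuous function $h\colon P\to[0,1]$ that vanishes exactly on $K_1\cup K_2$. Define
\[
E=\{(x,0):x\in\T^2\setminus H\}\cup\{(x,h(x)):x\in P\}.
\]
These two compact sets are the \emph{lower} and the \emph{upper sheet}. They meet over $K_1\cup K_2$. The fibers of the projection $\pi\colon E\to\T^2$ have one or two points, and only one outside $P$.

\begin{lem}
\label{lemOverpass}
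The map $\pi$ has the following properties.
\begin{enumerate}
\item An increasing segment can be lifted from any point over its origin. If its length is greater than $2a$, lifts from any two such points can be chosen with the same end.
\item If $e'$ is close enough to $e\in E$, then the short segment from $\pi(e)$ to $\pi(e')$ lifts to a path from $e$ to $e'$.
\item There are a finite graph $W\subset\T^2$ and a continuous map $v\colon E\to\R^2$ such that $\pi(e)+v(e)\in W$ for all $e\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
An increasing segment can enter $H$ only through $K_1$, and it can leave $P$ only through $K_2$. To lift it, pass to the upper sheet when it enters $H$ and to the lower sheet when it leaves $P$. If its length is greater than $2a$ then it contains a point outside $P$. Any two lifts meet over this point and can be continued together.

The sheets are closed, so a point $e'$ close to $e$ lies on a sheet that contains $e$. The second item follows because $P$ and $\T^2\setminus H$ are locally star-shaped at each of their points.

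Fix $q\in H$. There is an arc that avoids $K_1\cup K_2$ and joins $q$ to a point $q'\notin P$: go up and then to the left. Pushing along it, we get a homeomorphism $\theta$ of $\T^2$, isotopic to the identity relative to $K_1\cup K_2$, with $\theta(q')=q$. The map equal to $\pi$ on the lower sheet and to $\theta\pi$ on the upper sheet is homotopic to $\pi$ and omits $q$. Since $\T^2\setminus\{q\}$ deforms onto a graph $W$, the map $\pi$ is homotopic to a map $\pi'\colon E\to W$. Let $v$ be a lift to $\R^2$ of the null-homotopic map $\pi'-\pi$.
\end{proof}

\subsection{The core}

Let $\I=\{(k,n)\in\Z^2:k\geq0\}$. For $i=(k,n)\in\I$ consider the endomorphism $M_i=2^kg^n$ of $\T^2$. It takes increasing segments to increasing segments. On the group $\T^2\times\R^\I$, with the product topology and a translation invariant metric, define the automorphism
\[
F(x,(t_{k,n}))=(g(x),(t_{k,n+1})).
\]
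Denote by $\Pi$ the projection onto $\T^2$. The \emph{core} is the compact invariant set
\[
X_0=\{(x,(t_i)):(M_i(x),t_i)\in E\text{ for all }i\in\I\}.
\]
We call $(M_i(x),t_i)$ the $i$-th \emph{coordinate} of the point. The map $\Pi\colon X_0\to\T^2$ is onto, and it is light because its fibers are products of finite sets. Applying Lemma \ref{lemOverpass} to each coordinate, we can lift an increasing segment of $\T^2$ to $X_0$ from any point over its origin.

\begin{prop}
\label{propCore}
The core is a Peano curve.
\end{prop}

\begin{proof}
Fix $\xi\in X_0$ and $r>0$. Let $\I_r$ be the finite set of pairs $(k,n)\in\I$ with $2^k\lambda^{|n|}r\leq2a$. Take $\zeta\in X_0$ close to $\xi$, and let $z$ be the coordinatewise maximum of $\Pi(\xi)$ and $\Pi(\zeta)$.

Lift the increasing segment from $\Pi(\zeta)$ to $z$, starting at $\zeta$, and call its end $\zeta'$. By Remark \ref{rmkLight}, $\zeta'$ is close to $\xi$. Next lift the increasing segment from $\Pi(\xi)$ to $z$, starting at $\xi$. By the second item of Lemma \ref{lemOverpass} we can do this so that its end $\xi'$ agrees with $\zeta'$ in the coordinates $i\in\I_r$. Finally, lift the segment from $z$ to $z+(r,r)$, starting at $\xi'$ and at $\zeta'$. For $i\in\I_r$ use the same lift for both points. For $i\notin\I_r$ the image of the segment under $M_i$ has length greater than $2a$, so we can use lifts with the same end.

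We have joined $\xi$ to $\zeta$ by a path whose projection has diameter at most $2r$. By Remark \ref{rmkLight} this path is small if $r$ is small. Thus $X_0$ is locally connected. For $r>2a$ the set $\I_r$ is empty and the construction works for any two points, after choosing lifts of their projections to $\R^2$. Thus $X_0$ is connected.

To bound the dimension, for $\xi=(x,(t_i))\in X_0$ define
\[
\Pi_k(\xi)=x+2^{-k}v(2^kx,t_{k,0}).
\]
This map takes values in the finite graph $\{y\in\T^2:2^ky\in W\}$, and $\Pi_k\to\Pi$ uniformly. Given $\epsilon>0$, Remark \ref{rmkLight} shows that, for $k$ large, the components of the fibers of $\Pi_k$ have diameter less than $\epsilon$. Then each point of the graph has a neighborhood whose preimage is a disjoint union of open sets of diameter less than $\epsilon$. Pulling back a fine open cover of the graph in which no three sets meet, and splitting its elements, we get such a cover of $X_0$ with mesh less than $\epsilon$. Therefore $\dim X_0\leq1$.
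\end{proof}

\subsection{Wandering carpets}

\begin{thm}
\label{thmExample}
There is a Peano curve $X$ that admits a cw-expansive homeomorphism and has an open and dense subset that is locally homeomorphic to the Sierpi\'nski carpet. In particular, $X$ is locally planar on an open and dense set.
\end{thm}

\begin{proof}
Take $Y$ and $\Phi=(\varphi,\psi)$ from Proposition \ref{propCarpet}, and rescale $\Phi$ so that it takes values in $[0,1]^2$. Let $(\xi_j)_{j\geq0}$ be dense in $X_0$ and put $r_j=2^{-j}a$. Let $\alpha_j,\beta_j\colon[0,1]\to X_0$ be lifts, starting at $\xi_j$, of the segments $\Pi(\xi_j)+(r_jt,0)$ and $\Pi(\xi_j)+(0,r_jt)$ respectively. Define
\[
\rho_j\colon Y\to\T^2\times[-1,2]^\I,\qquad
\rho_j(y)=\alpha_j(\varphi(y))+\beta_j(\psi(y))-\xi_j.
\]
Then $\Pi\rho_j=\Pi(\xi_j)+r_j\Phi$. Also $\rho_j(B)\subset X_0$, because one of the functions $\varphi,\psi$ vanishes at each point of $B$.

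The map $w(y)=\dist(y,B)\,(1,y)\in\R^3$ vanishes exactly on $B$ and is an embedding on $Y\setminus B$. For $(j,n)\in\I$ let $w_{j,n}(y)\in w(Y)^\I$ have the entry $w(y)$ in the place $(j,n)$ and zero elsewhere. Define
\[
\iota_{j,n}(y)=(F^n\rho_j(y),w_{j,n}(y)),\qquad
X=X_0\cup\bigcup_{(j,n)\in\I}\iota_{j,n}(Y),
\]
where $X_0$ is identified with $X_0\times\{0\}$. Let $f$ be the product of $F$ with the shift that moves the place $(j,n)$ to $(j,n+1)$. We have $f\iota_{j,n}=\iota_{j,n+1}$, so $f$ is a homeomorphism of $X$ and $\Pi f=g\Pi$. Below, $(j,n)\to\infty$ means that $j+|n|\to\infty$, and then $r_j\lambda^{-|n|}\to0$.

\emph{Compactness}. For $n\geq0$, the distance from $F^n\rho_j(y)$ to $F^n\alpha_j(\varphi(y))\in X_0$ is at most the diameter of $F^n\beta_j([0,1])$. This is a continuum of $X_0$ whose projection has diameter at most $r_j\lambda^{-n}$. For $n\leq0$ exchange $\alpha_j$ and $\beta_j$. By Remark \ref{rmkLight}, and since $w_{j,n}\to0$ uniformly, the sets $\iota_{j,n}(Y)$ approach $X_0$ as $(j,n)\to\infty$. Hence $X$ is compact.

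\emph{Planar pieces}. The set of points of $X$ with a non-zero entry in the place $(j,n)$ is open, and $\iota_{j,n}$ is a homeomorphism from $Y\setminus B$ onto it. These sets form a partition of $X\setminus X_0$. The closure of $X\setminus X_0$ contains $\iota_{j,0}(0,0)=\xi_j$ for all $j$, so it is $X$.

\emph{Dimension and cw-expansivity}. The set $Y\setminus B$ is a countable union of compact sets. By the sum theorem $\dim X\leq1$. In the same way, as $\Pi|_{X_0}$ and $\Phi$ are light, each fiber of $\Pi|_X$ is a countable union of compact zero-dimensional sets. Then $\Pi|_X$ is light, and $f$ is cw-expansive by Remark \ref{rmkLight}.

\emph{Local connection}. Each $\iota_{j,n}(Y)$ is a Peano continuum that meets $X_0$. So $X$ is connected, and the union of $X_0$ with finitely many of these sets is a Peano continuum. Given $y\in Y$ and $n\geq0$, take a continuum from $y$ to $B$ on which $\varphi$ is constant. For $n<0$ take one on which $\psi$ is constant. Its image under $\iota_{j,n}$ joins $\iota_{j,n}(y)$ to $X_0$, and the projection of this image has diameter at most $r_j\lambda^{-|n|}$. Since $\Pi|_X$ is light, the diameter of the image tends to zero, uniformly in $y$, as $(j,n)\to\infty$. It follows that the points close to a given $\xi\in X_0$ are joined to $\xi$ by small continua. Outside $X_0$ the space is locally a carpet. Therefore $X$ is locally connected.
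\end{proof}

By \cite{KTT}, this curve admits no expansive homeomorphism. Note also that all the points of $X\setminus X_0$ are wandering.

\begin{prob}
Is there a transitive homeomorphism with the properties of Theorem \ref{thmExample}?
\end{prob}

\section{Locally planar spaces}
\label{secPlanar}

In the example, the iterates of the holes accumulate on the core. We now show that holes are impossible if the Peano continuum is locally planar everywhere. In this section $f$ is a cw-expansive homeomorphism, with long plaques, of a locally planar compact metric space $X$. The constants $c,\delta,\eta$ are those of \S\ref{secPlaques}.

\subsection{Triods and combs}

The next lemma is the finite form of Moore's theorem on triods, see \cite{Mo,Pi}.

\begin{lem}
\label{lemTriod}
Let $G_1,G_2,G_3$ be connected open subsets of the sphere with disjoint closures. There are no three pairwise disjoint continua that avoid $G_1\cup G_2\cup G_3$ and meet the three closures.
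\end{lem}

\begin{proof}
Suppose that $T_1,T_2,T_3$ are such continua. Take $z_{ij}\in\overline{G_i}\cap T_j$ and disjoint round discs centered at these nine points. We choose the disc of $z_{ij}$ disjoint from the other two closures and from the other two continua. Take a point $w_{ij}\in G_i$ in this disc, and a compact connected polygonal surface $N_i\subset G_i$ containing $w_{i1},w_{i2},w_{i3}$. Add to $T_j$ the segments from $z_{ij}$ towards $w_{ij}$, stopped at their first point in $N_i$.

The new continua are disjoint, and they touch every $N_i$ without entering its interior. They have disjoint connected neighborhoods in the complement of these interiors. Each neighborhood contains a polygonal tree that touches each $N_i$ at one point. Adding a tree inside each $N_i$ we obtain a planar graph with $K_{3,3}$ as a minor, which is impossible.
\end{proof}

A \emph{chart} is a compact set $Y\subset X$ with $\diam Y<\min\{\delta,\eta\}$, identified with a subset of the disc $\{|z|\leq8\}$ in such a way that $Y\cap\{|z|<8\}$ is open in $X$. Every point is the origin of arbitrarily small charts. To see this, embed a compact neighborhood in the plane and intersect it with a small round disc that misses its frontier in $X$.

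By boundary bumping, each $p\in Y$ with $|p|\leq7$ lies in a stable and in an unstable continuum of $Y$ that reach $\{|z|=8\}$. Using an order arc, we find a stable continuum of $Y$ through $p$ with Euclidean diameter $1/4$. We call it a \emph{tooth} at $p$.

\begin{df}
A continuum $C$ has \emph{order} $m$ if $\diam f^{-j}(C)\leq c$ for $0\leq j\leq m$. A \emph{comb of order} $m$ in a chart $Y$ is a set $C\cup S_1\cup S_2\cup S_3$, where $C\subset Y$ is a continuum of order $m$ and $S_l$ is a tooth at a point of $C\cap\{2l\leq|z|\leq2l+1\}$.
\end{df}

The three teeth of a comb are disjoint and lie in $\{1<|z|<8\}$.

\begin{lem}
\label{lemComb}
If $Y$ is a chart and $m$ is large enough then:
\begin{enumerate}
\item no stable continuum of $Y$ with Euclidean diameter at least $1/4$ has order $m$,
\item $Y$ does not contain $m$ pairwise disjoint combs of order $m$.
\end{enumerate}
\end{lem}

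\begin{proof}
If the first item fails for arbitrarily large $m$, a limit continuum is non-trivial, $c$-stable and $c$-unstable. This is a contradiction.

Suppose that the second item fails for arbitrarily large $m$. By compactness, along a sequence $m\to\infty$ we can select three disjoint combs of order $m$ whose four parts converge to the same continua $C,S_1,S_2,S_3$. The continuum $C$ is $c$-unstable, while the $S_l$ are non-trivial, $c$-stable and pairwise disjoint. Hence there are points $z_l\in S_l\setminus C$. Take open discs $G_l$ around them such that the closures $\overline{G_l}$ are disjoint and $\overline{G_l}$ misses $C$ and the other two teeth.

For $m$ large, each of the three combs meets $G_l$, and it meets $\overline{G_l}$ only in its $l$-th tooth. Remove $G_l$ from this tooth and keep the component that contains the point of attachment. By boundary bumping it meets $\partial G_l$. The three continua so obtained contradict Lemma \ref{lemTriod}.
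\end{proof}

\subsection{Local connection}

For locally planar spaces, Theorem \ref{thmLong} has a converse.

\begin{prop}
\label{propLC}
If a locally planar compact metric space has a cw-expansive homeomorphism with long plaques, then it is locally connected.
\end{prop}

\begin{proof}
Otherwise, there is a chart $Y$ such that the component of the origin in $Y$ is not a neighborhood of the origin. As components are closed, infinitely many of them meet $\{|z|<1\}$. Each one contains an unstable continuum from $\{|z|<1\}$ to $\{|z|=8\}$, which is $c$-unstable by Lemma \ref{lemBasic}. Adding three teeth, we get infinitely many disjoint combs that have every order. This contradicts Lemma \ref{lemComb}.
\end{proof}

\subsection{Boundaries of holes}

Lying on the boundary of a hole depends on the embedding, so it need not be preserved by $f$. The next lemma extracts from it a topological property.

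\begin{lem}
\label{lemHole}
Let $X$ be a locally planar Peano continuum that is not a closed surface. There is a path $\gamma\colon I\to X$, non-constant on every subinterval, with the following property. Suppose that $J\subset I$ is a closed interval, $A=\gamma(J)$, and $O^+,O^-$ are disjoint open subsets of $X\setminus A$. Then every family of pairwise disjoint continua that lie in $O^+\cup A\cup O^-$ and meet both $O^+$ and $O^-$ is countable.
\end{lem}

\begin{proof}
Take $x\in X$ with no neighborhood homeomorphic to $\R^2$. Let $N$ be a neighborhood of $x$ that is a Peano continuum, embedded in the sphere. There are points of the sphere outside $N$ arbitrarily close to $x$. Hence some complementary domain $H$ of $N$ has a boundary point in $\interior_XN$. By the theorems of Torhorst and Carath\'eodory \cite[\S2.2]{Po}, a Riemann map of $H$ extends continuously to the closed disc. The extension is not constant on any arc of the circle. Let $\gamma$ be its restriction to a small arc $I$ whose image lies in $\interior_XN$.

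Given $J$, let $G$ be the image of the open region between $J$ and its chord. It is a connected open set, disjoint from $N$, with $\overline G\cap N=A$.

Let $C$ be a continuum as in the statement. We claim that some component of $C\cap N$ meets both $O^+$ and $O^-$. This is clear if $C\subset N$. Otherwise, every component of $C\cap N$ meets the frontier of $N$ in $X$, which is disjoint from $A$. Let $K^\pm$ be the union of the components that meet this frontier at a point of $O^\pm$. These sets are closed and cover $C\cap N$. If the claim is false then $K^+$ misses $O^-$, $K^-$ misses $O^+$, and $K^+\cap K^-=\emptyset$. The two sets
\[
K^\pm\cup\big((C\setminus\interior_XN)\cap O^\pm\big)
\]
are then closed, disjoint and non-empty, and they cover $C$. This contradiction proves the claim.

Let $C'$ be such a component. From a fixed countable basis of discs of the sphere choose $G^+$ and $G^-$ that meet $C'$, with $\overline{G^\pm}\cap N\subset O^\pm$ and with $\overline{G^+},\overline{G^-},\overline G$ pairwise disjoint. By \S\ref{secFacts}, $C'$ contains a continuum that avoids $G^+\cup G^-$ and meets both closures. It goes from $O^+$ to $O^-$, so it meets $A\subset\overline G$. It avoids $G$ because it lies in $N$. By Lemma \ref{lemTriod}, each pair of discs is chosen for at most two members of the family.
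\end{proof}

\begin{thm}
\label{thmSurface}
If a locally planar Peano continuum admits a cw-expansive homeomorphism then it is a closed surface.
\end{thm}

\begin{proof}
By Theorem \ref{thmLong} the homeomorphism $f$ has long plaques. Suppose that $X$ is not a closed surface and take $\gamma$ from Lemma \ref{lemHole}. There are infinitely many closed intervals $J_i$ whose images under $\gamma$ are pairwise disjoint and have diameter at most $\delta$. By Lemma \ref{lemBasic}, discarding some of them and replacing $f$ by $f^{-1}$ if necessary, we can assume that each $i$ satisfies $\diam f^n\gamma(J_i)>\delta$ for all large $n$.

Cover $X$ with the sets $\{|z|<1\}$ of finitely many charts, say $q$ of them. Take $m\geq3$ such that Lemma \ref{lemComb} holds for all these charts. Fix $n\geq m$ such that $\diam f^n\gamma(J_i)>\delta$ for $i\leq4mq$. If
\[
\max_{0\leq j\leq n}\diam f^j\gamma(J_i)>c,
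\]
shrink $J_i$ until this maximum equals $c$. By the second item of Lemma \ref{lemBasic} we still have $\diam f^n\gamma(J_i)>\delta$. So the sets $Z_i=f^n\gamma(J_i)$ are disjoint, have order $m$, and are not contained in any chart.

At least $4m$ of them meet the set $\{|z|<1\}$ of the same chart $Y$. In each of these $4m$ sets take an arc $A_i\subset Z_i\cap Y$ that crosses the annulus $\{1\leq|z|\leq8\}$ and meets its boundary only at the ends. Number the arcs in their cyclic order, modulo $4m$. Write $(A_i,A_j)$ for the open sector of the annulus from $A_i$ to $A_j$, and $[A_i,A_j]$ for its closure.

Call a stable plaque of $Y$ \emph{exceptional} if, for some $i$, it contains a continuum in $[A_{i-1},A_{i+1}]\cap\{1<|z|<8\}$ that meets $A_{i-1}$ and $A_{i+1}$. The sets
\[
O^-=\big(Y\cap(A_{i-2},A_i)\big)\setminus Z_i,\qquad
O^+=\big(Y\cap(A_i,A_{i+2})\big)\setminus Z_i
\]
are disjoint and open in $X$. Such a continuum lies in $O^+\cup Z_i\cup O^-$ and meets both $O^+$ and $O^-$. Applying $f^{-n}$ and Lemma \ref{lemHole}, we see that only countably many plaques are exceptional.

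Fix $i$ and $l\in\{1,2,3\}$. The arc $A_i$ has a subarc that crosses the band $\{2l\leq|z|\leq2l+1\}$ and is contained in it. By the first item of Lemma \ref{lemComb} this subarc is not contained in a stable plaque. By Sierpi\'nski's theorem it meets uncountably many plaques, so it has a point whose plaque is not exceptional. Let $S$ be a tooth at this point.

Since the plaque is not exceptional, no component of $S\cap[A_i,A_{i+2}]$ meets both $A_i$ and $A_{i+2}$. By the cut wire theorem, this intersection has a relatively open and closed subset that contains $S\cap A_i$ and misses $A_{i+2}$. The same is true for $S\cap[A_{i-2},A_i]$. The union of these two subsets is open and closed in $S$, so it is $S$. Therefore $S\subset(A_{i-2},A_{i+2})$.

In this way we attach three teeth to each of the arcs $A_4,A_8,\dots,A_{4m}$. The corresponding sectors are disjoint, so we get $m$ pairwise disjoint combs of order $m$. This contradicts Lemma \ref{lemComb}.
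\end{proof}

\section{Indecomposable continua}
\label{secIndec}

Now we drop the hypothesis of local connection. The previous section applies to a suitable invariant subset, unless this subset has only one kind of plaques. In that case an indecomposable continuum is easy to find.

\subsection{Minimal sets of positive dimension}

Let $f$ be a cw-expansive homeomorphism of a compact metric space $X$ with $\dim X>0$. Every closed invariant set of positive dimension contains a non-trivial continuum, and hence one of diameter at least $c$. The last property passes to decreasing intersections. By Zorn's lemma there is a set $\Lambda$ that is minimal among the closed invariant sets of positive dimension. Such sets were introduced by Kato, see \cite{Ka96}.

\begin{thm}
\label{thmMinimal}
If $\Lambda$ is locally planar then one of the following holds:
\begin{enumerate}
\item $\Lambda$ is a finite disjoint union of closed surfaces,
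\item $\Lambda$ contains no non-trivial stable continuum,
\item $\Lambda$ contains no non-trivial unstable continuum.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $C\subset\Lambda$ is a non-trivial unstable continuum. By Lemma \ref{lemBasic}, $\diam f^n(C)>\delta$ for all large $n$. Then every point of $f^n(C)$ lies in an unstable subcontinuum of diameter $\delta$, which is $c$-unstable. The set of points that lie in a $c$-unstable continuum of $\Lambda$ of diameter $\delta$ is closed. So it contains
\[
\bigcap_{k\geq0}\overline{\bigcup_{n\geq k}f^n(C)}.
\]
This set is closed and invariant, and it has positive dimension because it contains a limit of the continua $f^n(C)$. By minimality it is $\Lambda$.

The same argument applies to stable continua. Thus, if the last two items fail, $f|_\Lambda$ has long plaques. By Proposition \ref{propLC}, $\Lambda$ is a finite disjoint union of Peano continua. A power of $f$ preserves each of them and is cw-expansive. They are closed surfaces by Theorem \ref{thmSurface}.
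\end{proof}

\subsection{Kato's problem for locally planar spaces}

The following result does not use planarity. It is essentially due to Kato \cite{Ka93,Ka96}, and we include a proof.

\begin{prop}
\label{propOneSided}
Let $f$ be a cw-expansive homeomorphism of a compact metric space of positive dimension. If there is no non-trivial stable continuum then there is a non-trivial indecomposable continuum.
\end{prop}

\begin{proof}
There is $\epsilon>0$ such that every continuum of diameter less than $\epsilon$ is $c$-unstable. Otherwise, using order arcs, we find continua $C_k$ with $\diam C_k\to0$ and integers $n_k\geq 0$ such that
\[
\max_{0\leq j\leq n_k}\diam f^{-j}(C_k)=\diam f^{-n_k}(C_k)=c.
\]
Then $n_k\to\infty$, and a limit of $f^{-n_k}(C_k)$ is a non-trivial stable continuum.

Consequently, $C$ is unstable if and only if $\diam f^{-n}(C)<\epsilon$ for some $n\geq0$, and this is an open condition. Suppose that all the continua are unstable. By compactness there is $n$ such that $f^{-n}(C)$ is $c$-unstable for every continuum $C$. Then every continuum is $c$-unstable, which contradicts cw-expansivity.

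So the continua that are not unstable form a non-empty closed family. By Zorn's lemma it has an element $K$ that is minimal for inclusion, and $K$ is non-trivial. The proper subcontinua of $K$ are unstable, and so is the union of two of them if they meet. Hence $K$ is indecomposable.
\end{proof}

\begin{thm}
\label{thmIndec}
If a locally planar compact metric space of positive dimension admits a cw-expansive homeomorphism, then it contains a non-trivial indecomposable continuum. In particular, this holds for every non-trivial continuum of the plane, or of a surface, that admits an expansive or a cw-expansive homeomorphism.
\end{thm}

\begin{proof}
Apply Theorem \ref{thmMinimal}. In the first case the space contains a disc, and a disc contains Knaster's indecomposable continuum. In the other cases apply Proposition \ref{propOneSided} to $f|_\Lambda$ or to its inverse.
\end{proof}

Recall that every compact metric space of dimension at least two contains a non-trivial indecomposable continuum \cite{Na}. Then the proofs above reduce the general case of Kato's problem to the following one, which we leave open.

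\begin{prob}
Let $f$ be a cw-expansive homeomorphism with long plaques of a one-dimensional compact metric space $\Lambda$. Assume that every proper closed invariant subset is totally disconnected. Must $\Lambda$ contain a non-trivial indecomposable continuum?
\end{prob}

\end{document}
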